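\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\XX}{\mathbb{X}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Fix}{\mathsf{Fix}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\unf}{\mathsf{unf}}
\newcommand{\Cppo}{\mathsf{CPPO}}
\newcommand{\Lat}{\mathsf{LAT}}
\newcommand{\sem}[1]{[\![#1]\!]}
\allowdisplaybreaks

\title{Traced Cartesian Categories and Cartesian Closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The structure theorem of Joyal, Street, and Verity embeds every traced symmetric monoidal category in a closed one, but does not preserve products. The Yoneda embedding takes every Cartesian category into a Cartesian closed one, but loses the trace. We study whether products and trace can be kept together, that is, whether a model of first-order recursion extends to a model of higher-order recursion. Our main theorem gives a full and faithful embedding into a traced Cartesian closed category, with a reflexive object, for every traced Cartesian category that has countable products and satisfies the iteration identities for countable systems of equations. No order or metric is assumed. We show that finite products do not suffice: there is an iteration category with no faithful product-preserving functor into any traced Cartesian closed category. No equation can detect this failure, since we also prove that every free traced Cartesian category embeds faithfully in a concrete traced Cartesian closed category. Thus higher-order recursion proves new first-order implications, but no new first-order equations.
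\end{abstract}

\section{Introduction}

Traced monoidal categories \cite{JSV} give an abstract account of feedback. When the monoidal product is the categorical product, Hasegawa and Hyland showed that a trace is the same thing as a Conway operator \cite{Has97}, a fixed point operator satisfying three equations (Definition \ref{def:conway}). Traced Cartesian categories are therefore models of first-order recursion, and traced Cartesian closed categories are models of recursion in the simply typed $\lambda$-calculus.

Hasegawa and Lemay \cite{HL} single out the shortage of general constructions as a basic difficulty of the subject. They point out that the best known one, the $\mathsf{INT}$-construction, loses most limits, and they study traced monads as a source of new traced categories. In the Cartesian case, the algebras of a traced monad inherit both the products and the trace. They inherit closed structure only when the monad is a Hopf monad \cite{BLV}, and the Sierpinski monad of \cite[Example 10.2]{HL} is traced without being Hopf. This leads to the general question of this paper: does a traced Cartesian category embed in a traced Cartesian closed category?

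Neither of the standard ways of adding function spaces answers it. The $\mathsf{INT}$-construction produces a compact closed category, and such a category is trivial if its monoidal product is Cartesian. The Yoneda embedding produces a presheaf category, where the swap on $1+1$ has no fixed point. In domain theory one can use an enriched Yoneda embedding, but this needs the trace to be given by least fixed points to begin with.

Our main result is a construction that needs no enrichment. We call a traced Cartesian category a countable iteration category (Definition \ref{def:iteration}) if it has countable products and the solution of a countable system of equations is unchanged by unfolding. This is an equational condition. It holds in the opposite of the Kleisli category of every complete Elgot monad on sets, and it passes to the algebras of any traced monad. We prove that every small countable iteration category embeds fully and faithfully in a traced Cartesian closed category, in which all of its objects become retracts of one model of the untyped $\lambda$-calculus (Theorem \ref{thm:main}). In particular, every higher-order recursive program of first-order type already has a value in the original category.

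It is natural to expect the same for ordinary iteration categories, at least if fullness is given up. This is false. Recursion at function types gives a common fixed point theorem (Lemma \ref{lem:common}) which first-order recursion cannot prove. From it we obtain an iteration category that has no faithful product-preserving functor into a traced Cartesian closed category, whether or not the functor preserves the trace (Theorem \ref{thm:counter}). The obstruction cannot be expressed by equations. With a second construction, we show that free traced Cartesian categories always embed faithfully (Theorem \ref{thm:free}), so the Conway axioms are complete for the first-order equations of traced Cartesian closed categories (Corollary \ref{cor:conservative}). The same construction gives a traced Cartesian closed category in which $f$ and $f\circ f$ can have different fixed points (Example \ref{ex:power}).

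The closest earlier work is the following. Bloom and \'Esik \cite{BE96} study Conway operators on categories that are already Cartesian closed, and Hasegawa \cite{Has09} characterizes the closed traced categories through the $\mathsf{INT}$-construction. Milius and Moss \cite{MM} solve first-order recursive program schemes in the Elgot algebras of \cite{AMV}, and our evaluation of infinite trees belongs to that line of work. Simpson and Plotkin \cite{SP} give completeness theorems for iteration operators. Bern\'atsky and \'Esik \cite{BerE} describe the free Conway theories by aperiodic homomorphisms of flowcharts, and their result is one ingredient of Theorem \ref{thm:free}. That theorem can be seen as a Cartesian counterpart of the completeness of finite dimensional vector spaces for traced monoidal categories \cite{HHP}. To our knowledge, Theorems \ref{thm:main}, \ref{thm:free}, and \ref{thm:counter} are new.

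Two remarks on scope are in order. We impose no axiom relating the trace to exponentials, such as the abstraction identity of \cite{BE96}. We also do not characterize all embeddable categories, and we state the case left open at the end of the paper.

\section{Traced Cartesian Categories}

This section fixes our notation for Conway operators and systems of equations, and introduces countable iteration categories. A Cartesian category is a category with finite products. We write its maps using variables in the usual way.

\begin{definition}\label{def:conway} \cite{BE93,SP}
A \textbf{Conway operator} on a Cartesian category $\XX$ is a family of functions $\Fix:\XX(A\times X,X)\to\XX(A,X)$, written $\Fix(f)(a)=\mu x.f(a,x)$, satisfying:
\begin{description}
\item[{[Naturality]}] $\Fix(f\circ(g\times 1))=\Fix(f)\circ g$ for $f:A\times X\to X$ and $g:A'\to A$;
\item[{[Dinaturality]}] $\mu x.f(a,g(a,x))=f\big(a,\mu y.g(a,f(a,y))\big)$ for $f:A\times Y\to X$ and $g:A\times X\to Y$;
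\item[{[Diagonal]}] $\mu x.\mu y.f(a,x,y)=\mu x.f(a,x,x)$ for $f:A\times X\times X\to X$.
\end{description}
A \textbf{traced Cartesian category} is a Cartesian category with a Conway operator. It is a \textbf{traced Cartesian closed category} if the category is Cartesian closed. A \textbf{traced Cartesian functor} preserves finite products and, through the canonical isomorphisms, the Conway operator.
\end{definition}

These axioms have three standard consequences \cite{BE93,Esik15}. First, $\mu x.f(a,x)$ is a fixed point of $f(a,-)$. Second, $\Fix$ is invariant under isomorphisms of $X$. Third, writing $e(a,x)=\mu y.g(a,x,y)$, we have the Beki\'c identity:
\begin{equation}\label{eq:bekic}
\mu(x,y).\big(f(a,x,y),g(a,x,y)\big)=\big(z,e(a,z)\big),\qquad\text{where } z=\mu x.f(a,x,e(a,x)).
\end{equation}
We write $\bot$ for $\mu x.x$.

\begin{definition}
A \textbf{system} $S$ with parameter $A$ consists of a set $I$ of \textbf{states} and, for each $i\in I$, an object $X_i$, a finite list of \textbf{successors} $i\cdot1,\dots,i\cdot n_i\in I$, and a \textbf{label} $f_i:A\times X_{i\cdot1}\times\dots\times X_{i\cdot n_i}\to X_i$. It stands for the equations
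\[x_i=f_i(a,x_{i\cdot1},\dots,x_{i\cdot n_i})\qquad(i\in I).\]
Its \textbf{solution} is obtained by applying $\Fix$ at $\prod_iX_i$, and has components $S_i:A\to X_i$. A \textbf{covering} $h:S\to S'$ is a function between the sets of states, not necessarily surjective, which preserves objects, numbers of successors, and labels, and satisfies $h(i\cdot k)=h(i)\cdot k$.
\end{definition}

Systems will be finite, or countable when $\XX$ has countable products.

\begin{lemma}\label{lem:elim}
Let the states of $S$ be partitioned as $J\sqcup E$. Let $e_i(a,x_J)$, for $i\in E$, be the solution of the equations for $E$, with $x_J=(x_j)_{j\in J}$ regarded as a further parameter. Then $S_J=(S_j)_{j\in J}$ is the solution of the equations for $J$ with $e_i(a,x_J)$ substituted for each $x_i$ with $i\in E$, and $S_i=e_i(a,S_J)$ for $i\in E$. In particular, injective coverings preserve solutions.
\end{lemma}
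\begin{proof}
The first claim is (\ref{eq:bekic}). For the second, let $J$ be the image of the covering. It is closed under successors, so there is nothing to substitute.
\end{proof}

We refer to this process as \textbf{eliminating} the states in $E$.

\begin{definition}\label{def:iteration}
A traced Cartesian category is an \textbf{iteration category} if $S_i=S'_{h(i)}$ for every covering $h:S\to S'$ of finite systems and every state $i$. It is a \textbf{countable iteration category} if it has countable products and the same holds for countable systems.
\end{definition}

The first notion is the usual one. Indeed, iteration categories are axiomatized by the identities associated with finite automata, which are coverings of one-state systems, and they satisfy every identity valid for least fixed points \cite{Esik15}.

\begin{example}\label{ex:iteration}
A covering $h$ gives a reindexing map $h^*:\prod_jX'_j\to\prod_iX_i$ which commutes with the right-hand sides of the two systems. So a traced Cartesian category with countable products is a countable iteration category whenever $\Fix$ is uniform with respect to reindexing maps. This applies to:
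\begin{enumerate}[(i)]
\item the category $\Cppo$ of $\omega$-complete partial orders with a least element (cppos) and continuous maps, with least fixed points;
\item the category $\Lat$ of complete lattices and monotone maps, with least fixed points;
\item the opposite of the Kleisli category of a complete Elgot monad on sets \cite{GMR}.
\end{enumerate}
In (i) and (ii), $h^*$ preserves the approximants of the least fixed point. In (iii), uniformity is one of the axioms.
\end{example}

\section{Infinite Trees}

In a countable iteration category, an infinite term can be evaluated by treating its nodes as the states of a system. The purpose of this section is to prove that evaluation respects the replacement of a function symbol by an infinite term. This operation is known as second-order substitution \cite{Cou}.

Let $\Sigma$ be a many-sorted signature whose symbols have finite arities. Let $T_X$ be the cppo of finite or infinite well-sorted trees of sort $X$ over $\Sigma$, in which leaves may also be labelled $\bot$. These form the initial continuous algebra \cite{ADJ}: if sorts are interpreted as cppos and symbols as continuous maps, then there is a unique homomorphism out of $(T_X)_X$ consisting of strict continuous maps.

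\begin{definition}
A \textbf{graph} over $\Sigma$ is a countable set of sorted states, each with a label and a matching list of successors. A label is a symbol of $\Sigma$, or $\bot$ (with no successors), or a \textbf{link} (with one successor, of the same sort). The \textbf{unfolding} $\unf(G,i)$ of a graph $G$ at a state $i$ is the following tree. Follow links from $i$ until a state $j$ that is not a link is reached. If this never happens, the tree is $\bot$. Otherwise its root has the label of $j$, and its immediate subtrees are the $\unf(G,j\cdot k)$.
\end{definition}

An \textbf{interpretation} $\rho$ of $\Sigma$ in a countable iteration category, with parameter $A$, assigns to each sort an object, denoted by the same letter, and to each symbol $F:X_1,\dots,X_n\to Y$ a map $\rho(F):A\times X_1\times\dots\times X_n\to Y$. It turns a graph into a system, where a link has the equation $x_i=x_{i\cdot1}$ and the label $\bot$ stands for $\mu x.x$. A tree $t$ is a graph without links, and we write $\sem{t}_\rho$ for its solution at the root.

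In $\Cppo$, for each value of the parameter, $\sem{-}_\rho$ is the homomorphism given by initiality. This is because the $n$th approximant at the root is the value of $t$ truncated at depth $n$. In particular, if $\iota$ interprets each sort $X$ as $T_X$ and each symbol as itself, then $\sem{t}_\iota=t$.

\begin{lemma}\label{lem:unfold}
Under any interpretation $\rho$ in a countable iteration category, the solution of a graph $G$ at a state $i$ is $\sem{\unf(G,i)}_\rho$.
\end{lemma}
\begin{proof}
Add one new state labelled $\bot$ for each sort occurring in $G$. By Lemma \ref{lem:elim}, this does not affect the solution. Let $r(i)$ be the first state that is not a link on the chain of links from $i$, or the new state of the right sort if there is none. Let $G'$ be the graph of all states that are not links, where the $k$th successor of $j$ is $r(j\cdot k)$.

Eliminate the links and the new states from $G$. If the chain from a link $i$ ends, then $e_i=x_{r(i)}$ by the fixed point property. If it does not, then its states are closed under successors and cover the one-state system $x=x$, so $e_i=\bot$. The remaining equations are therefore those obtained by eliminating the new states from $G'$. Hence $G_i=G'_{r(i)}$ for all $i$. Finally, there is a covering $\unf(G,i)\to G'$ which sends the root to $r(i)$.
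\end{proof}

Now let $F:X_1,\dots,X_n\to Y$ be a symbol, let $y_1,\dots,y_n$ be distinct nullary symbols of sorts $X_1,\dots,X_n$, and let $u\in T_Y$. Given $\rho$, we enlarge the parameter to $A\times X_1\times\dots\times X_n$ and reinterpret each $y_k$ as a projection. We write
\[\sem{\vec y.u}_\rho:A\times X_1\times\dots\times X_n\to Y\]
for the resulting value of $u$. Thus $\sem{\vec y.u}_\iota$ is the function $\vec s\mapsto u[\vec y:=\vec s\,]$. The \textbf{second-order substitution} $t[F:=u]$ is the value of $t$ when $F$ is interpreted as this function and every other symbol as itself.

\begin{lemma}\label{lem:subst}
For any interpretation $\rho$ in a countable iteration category,
\[\sem{t[F:=u]}_\rho=\sem{t}_{\rho[F\mapsto\sem{\vec y.u}_\rho]}.\]
\end{lemma}
\begin{proof}
Build a graph $G$ from $t$ by adding a copy of $u$ for each node $j$ of $t$ labelled $F$. Turn $j$ into a link to the root of its copy, and turn each leaf $y_k$ of that copy into a link to the $k$th child $j\cdot k$ of $j$ in $t$. Let $r$ be the root of $t$.

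Eliminate all the copies. With the nodes of $t$ as parameters, each copy is closed under successors. By Lemma \ref{lem:elim} and \textbf{[Naturality]}, the root of the copy at $j$ has solution $\sem{\vec y.u}_\rho(a,x_{j\cdot1},\dots,x_{j\cdot n})$. What remains is the system of $t$ with $F$ interpreted as $\sem{\vec y.u}_\rho$. By Lemma \ref{lem:unfold},
\[\sem{\unf(G,r)}_\rho=\sem{t}_{\rho[F\mapsto\sem{\vec y.u}_\rho]}.\]
This holds for every $\rho$. The case $\rho=\iota$ says that $\unf(G,r)=t[F:=u]$, and the result follows.
\end{proof}

\section{Cartesian Closed Extensions}

In this section we prove the main theorem. Fix a small countable iteration category $\XX$; a large one can be treated in a larger universe. We first build a domain-theoretic model in which the maps of $\XX$ are uninterpreted symbols, and then identify the maps that no first-order observation in $\XX$ can distinguish. The first step uses logical relations to control definability, following Plotkin \cite{Plo}. The second is an observational quotient in the manner of Milner \cite{Mil}. Lemma \ref{lem:subst} is what makes the quotient impose exactly the equations of $\XX$.

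Let $\Sigma$ have the objects of $\XX$ as its sorts. For each type $X_1,\dots,X_n\to Y$, it has a symbol $\underline f$ for every map $f:X_1\times\dots\times X_n\to Y$ of $\XX$, together with countably infinitely many further symbols, called \textbf{indeterminates}. Nullary indeterminates are called \textbf{variables}. We write $T_{\vec X}=T_{X_1}\times\dots\times T_{X_n}$, and we identify a symbol with the continuous function $T_{\vec X}\to T_Y$ that it defines.

A \textbf{valuation} $\theta$ assigns to each indeterminate $F:\vec X\to Y$ a continuous function $\theta_F:T_{\vec X}\to T_Y$. By initiality, it determines strict continuous maps $\bar\theta:T_X\to T_X$ with
\begin{equation}\label{eq:theta}
\bar\theta\big(\underline f(\vec t\,)\big)=\underline f\big(\bar\theta\vec t\,\big),\qquad \bar\theta\big(F(\vec t\,)\big)=\theta_F\big(\bar\theta\vec t\,\big).
\end{equation}
A binary relation on a cppo is \textbf{admissible} if it contains $(\bot,\bot)$ and is closed under joins of $\omega$-chains.

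\begin{definition}
An object of $\LL$ is a cppo equipped with an admissible relation $R_\theta$ for every valuation $\theta$. A map of $\LL$ is a continuous function preserving every $R_\theta$. We make $T_X$ an object of $\LL$ by taking $R_\theta$ to be the graph of $\bar\theta$.
\end{definition}

As usual for admissible logical relations, $\LL$ is Cartesian closed. Products carry the componentwise relations. The exponential $[U,V]$ is the cppo of \emph{all} continuous functions, where two functions are related if they send related arguments to related results. By admissibility, the least fixed point operator $[U,U]\to U$ is a map of $\LL$. So $\LL$ is an iteration category, and the forgetful functor to $\Cppo$ preserves all of this structure. By (\ref{eq:theta}), each $\underline f$ is a map of $\LL$, and each indeterminate $F$ is $R_\theta$-related to $\theta_F$.

\begin{lemma}\label{lem:define}
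Let $\vec x$ be distinct variables of sorts $\vec A$.
\begin{enumerate}[(i)]
\item If $g:T_{\vec A}\to T_X$ is a map of $\LL$, then the tree $g(\vec x)$ contains no indeterminates other than $\vec x$, and $g(\vec s\,)=g(\vec x)[\vec x:=\vec s\,]$ for all $\vec s$.
\item Let $C:[T_{\vec B},T_Y]\times T_{\vec A}\to T_X$ be a map of $\LL$, let $F:\vec B\to Y$ be an indeterminate not among $\vec x$, and put $t=C(F,\vec x)$. Then for every map $g:T_{\vec B}\to T_Y$ of $\LL$ and distinct variables $\vec y$ of sorts $\vec B$,
\[C(g,\vec x)=t[F:=g(\vec y\,)].\]
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), let $\theta$ send $\vec x$ to $\vec s$ and every other indeterminate to the constant function $\bot$. Since $g$ preserves $R_\theta$, we have $g(\vec s\,)=\bar\theta(g(\vec x))$. When $\vec s=\vec x$, the right-hand side contains no other indeterminates, so neither does $g(\vec x)$. For general $\vec s$, it follows that $\bar\theta$ acts on $g(\vec x)$ by substitution.

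For (ii), let $g$ be any continuous function. Let $\theta$ send $F$ to $g$, fix $\vec x$, and send every other indeterminate to $\bot$. Then $(F,\vec x)$ is $R_\theta$-related to $(g,\vec x)$, so $C(g,\vec x)=\bar\theta(t)$. Taking $g=F$ shows that $t$ contains no indeterminates other than $F$ and $\vec x$. If $g$ is a map of $\LL$, then $g=\sem{\vec y.g(\vec y\,)}_\iota$ by (i), and hence $\bar\theta(t)=t[F:=g(\vec y\,)]$.
\end{proof}

For a map $g:T_{\vec A}\to T_X$ of $\LL$, define its \textbf{value} in $\XX$ by
\[\val(g)=\sem{g(\vec x)}_\rho:A_1\times\dots\times A_m\to X,\]
where $\rho$ interprets $\underline f$ as $f$, the variables $\vec x$ as the projections, and all other indeterminates as $\bot$. By Lemma \ref{lem:define}.(i), the choice of $\vec x$ does not matter.

\begin{lemma}\label{lem:val}
Values have the following properties.
\begin{enumerate}[(i)]
\item $\val(\pi_k)=\pi_k$ and $\val(\underline f\circ\langle g_1,\dots,g_n\rangle)=f\circ\langle\val(g_1),\dots,\val(g_n)\rangle$. In particular, $\val(\underline f)=f$.
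\item $\val(\Fix(\underline f))=\Fix(f)$ for every binary symbol $\underline f:A,X\to X$.
\item If $g,g':T_{\vec B}\to T_Y$ are maps of $\LL$ with $\val(g)=\val(g')$, then $\val(C(g,-))=\val(C(g',-))$ for every map $C:[T_{\vec B},T_Y]\times T_{\vec A}\to T_X$ of $\LL$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), the solution of a tree satisfies the equation at its root, and its component at a child is the value of the corresponding subtree by Lemma \ref{lem:elim}. For (ii), the tree $\Fix(\underline f)(x)=\underline f(x,\underline f(x,\dots))$ is the unfolding of a two-state graph whose solution at the root is $\Fix(f)$, so Lemma \ref{lem:unfold} applies. For (iii), with $t$ as in Lemma \ref{lem:define}.(ii), we compute:
\begin{align*}
\val(C(g,-))&=\sem{t[F:=g(\vec y\,)]}_\rho\tag{Lem.\ \ref{lem:define}.(ii)}\\
&=\sem{t}_{\rho[F\mapsto\sem{\vec y.g(\vec y\,)}_\rho]}\tag{Lem.\ \ref{lem:subst}}\\
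&=\sem{t}_{\rho[F\mapsto\val(g)]}.\tag{Lem.\ \ref{lem:define}.(i) and \textbf{[Naturality]}}
\end{align*}
The last expression depends on $g$ only through $\val(g)$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
For every small countable iteration category $\XX$, there is a Cartesian closed iteration category $\widehat\XX$ and a full and faithful traced Cartesian functor $J:\XX\to\widehat\XX$. Moreover, $\widehat\XX$ has an object $W$ such that $[W,W]$ and every $J(X)$ are retracts of $W$.
\end{theorem}
\begin{proof}
For maps $g,g':U\to V$ of $\LL$, write $g\sim g'$ if $\val(C(g,-))=\val(C(g',-))$ for all $\vec A$ and $X$ and all maps $C:[U,V]\times T_{\vec A}\to T_X$ of $\LL$. If $\Phi:[U,V]\to[U',V']$ is a map of $\LL$, then $g\sim g'$ implies $\Phi(g)\sim\Phi(g')$, by precomposing each $C$ with $\Phi\times1$. Composition with a fixed map on either side, pairing with a fixed map, currying, and $\Fix$ are all given by such maps $\Phi$. So $\sim$ is a congruence for these operations. Cartesian closed iteration categories are defined by equations between these operations, and therefore the quotient $\widehat\XX=\LL/{\sim}$ is one.

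Consider maps $g,g':T_{\vec B}\to T_Y$. If $g\sim g'$ then $\val(g)=\val(g')$, by taking $C$ to be evaluation. The converse is Lemma \ref{lem:val}.(iii). Since $\val(\underline f)=f$, we obtain a bijection
\begin{equation}\label{eq:bij}
\val:\widehat\XX(T_{B_1}\times\dots\times T_{B_n},T_Y)\cong\XX(B_1\times\dots\times B_n,Y).
\end{equation}
Put $J(X)=T_X$, and let $J(f)$ be the class of the unary symbol $\underline f$. By (\ref{eq:bij}) and Lemma \ref{lem:val}.(i), $J$ is a full and faithful functor.

Let $P=B_1\times\dots\times B_n$, where $n\geq0$, and let $p:T_{\vec B}\to T_P$ be the $n$-ary symbol of the identity of $P$. By Lemma \ref{lem:val}.(i), $J(\pi_k)\circ p$ has value $\pi_k$, and $p\circ\langle J(\pi_1),\dots,J(\pi_n)\rangle$ has value $1_P$. By (\ref{eq:bij}), $p$ is inverse in $\widehat\XX$ to the comparison map, so $J$ preserves finite products. For $f:A\times X\to X$, the map $J(f)\circ p$ has value $f$, so it is the class of the binary symbol $\underline f$. Lemma \ref{lem:val}.(ii) then gives $\Fix(J(f)\circ p)=J(\Fix(f))$. Thus $J$ is a traced Cartesian functor.

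Lastly, let $Z=\prod_XT_X$ in $\LL$. We use the inverse limit construction \cite{SmP}, with $W_0=1$ and $W_{n+1}=Z\times[W_n,W_n]$. Its embeddings and projections are maps of $\LL$ by induction. Give the limit $W$ the componentwise relations, so that the embeddings $W_n\to W$ and projections $W\to W_n$ are also maps of $\LL$. The usual isomorphism $W\cong Z\times[W,W]$ and its inverse are joins of $\omega$-chains of maps built from these, so they lie in $\LL$ by admissibility. Every object has the point $\bot$, so every factor of a product is a retract of it. These retractions pass to $\widehat\XX$.
\end{proof}

Hence the closed structure that is lost on passing to the algebras of a traced monad can be recovered without adding any maps between algebras.

\begin{corollary}
Let $M$ be a traced monad, in the sense of \cite{HL}, on a small countable iteration category $\XX$. Then the Eilenberg-Moore category $\XX^M$ has a full and faithful traced Cartesian functor into a traced Cartesian closed category.
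\end{corollary}
\begin{proof}
The forgetful functor $\XX^M\to\XX$ is faithful, creates products, and preserves the Conway operator \cite[Section 7]{HL}. So $\XX^M$ is a countable iteration category, and Theorem \ref{thm:main} applies.
\end{proof}

\section{Families and Lassos}

The category $\widehat\XX$ satisfies all the identities of least fixed points, so it cannot receive a general traced Cartesian category faithfully. In this section we construct a traced Cartesian closed category which remembers the lengths of cycles. We begin with a way of combining two Conway operators, which is used again in Section \ref{sec:separating}.

\begin{definition}\label{def:family}
Let $\mathbb B$ be a traced Cartesian category with a functor $|{-}|$ to posets that preserves finite products. Let $\XX$ be a traced Cartesian category whose hom-sets are partially ordered, possibly discretely, so that composition, pairing, and $\Fix$ are monotone. The \textbf{category of families} $\mathbb B\ltimes\XX$ has as objects the pairs $(D,X)$ with $D\in\mathbb B$ and $X\in\XX$. A map $(D,X)\to(E,Y)$ is a pair $(f,\varphi)$ of a map $f:D\to E$ and a monotone function $\varphi:|D|\to\XX(X,Y)$. Writing $f(d)$ for $|f|(d)$, composition is
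\[(g,\psi)\circ(f,\varphi)=\big(g\circ f,\ d\mapsto\psi_{f(d)}\circ\varphi_d\big).\]
Products are componentwise, and for $(f,\varphi):(C,A)\times(D,X)\to(D,X)$ we put
\[\Fix(f,\varphi)=\big(\Fix(f),\ c\mapsto\Fix(\varphi_{c,\Fix(f)(c)})\big).\]
\end{definition}

\begin{lemma}\label{lem:family}
$\mathbb B\ltimes\XX$ is a traced Cartesian category. It is an iteration category if $\mathbb B$ and $\XX$ are.
\end{lemma}
\begin{proof}
Each required equation holds in the first component because it holds in $\mathbb B$. We compare second components at a fixed element $c$ of the parameter poset. \textbf{[Naturality]} reduces directly to the same axiom in $\XX$.

For \textbf{[Dinaturality]}, applied to $(f,\varphi)$ and $(g,\psi)$, put $d=\mu x.f(c,g(c,x))$ and $e=\mu y.g(c,f(c,y))$. Then $d=f(c,e)$ and $e=g(c,d)$, so the two second components are the two sides of \textbf{[Dinaturality]} for $\varphi_{c,e}$ and $\psi_{c,d}$.

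For \textbf{[Diagonal]}, put $d=\mu x.\mu y.f(c,x,y)$. The fixed point property gives $\mu y.f(c,d,y)=d$, so we get the two sides of \textbf{[Diagonal]} for $\varphi_{c,d,d}$.

Finally, let $h:S\to S'$ be a covering of finite systems. The first components of the solutions satisfy $d_i=d'_{h(i)}$ at $c$. The second components are the solutions of the systems in $\XX$ obtained by evaluating the labels at these elements, and $h$ is a covering between those systems.
\end{proof}

Now fix a set $\Lambda$ of letters. A \textbf{mark} is a pair $(\xi,n)$ of a finite or infinite word $\xi$ over $\Lambda$ and a natural number $n$. Finite words act on marks by $u(\xi,n)=(u\xi,n)$. For a nonempty finite word $w$ of length $\ell(w)$, let $w^\circ=(www\cdots,\ell(w))$. Then
\begin{equation}\label{eq:rotate}
(uw)^\circ=u\,(wu)^\circ\qquad\text{whenever $uw$ is nonempty}.
\end{equation}

For posets $P$ and $Q$, a \textbf{matrix} $R:P\to Q$ is a subset of $Q\times\Lambda^*\times P$ that is upward closed in $Q$ and downward closed in $P$. We think of $(q,u,p)$ as an edge from $q$ to $p$ labelled $u$. A \textbf{vector} on $Q$ is a set of pairs $(q,m)$, with $m$ a mark, that is upward closed in $Q$. We multiply by concatenation:
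\begin{align*}
R'R&=\{(r,uw,p)\mid(r,u,q)\in R'\text{ and }(q,w,p)\in R\text{ for some }q\},\\
Rv&=\{(q,um)\mid(q,u,p)\in R\text{ and }(p,m)\in v\text{ for some }p\}.
\end{align*}
These products are associative and distribute over unions. The identity matrix is $1=\{(p',\varepsilon,p)\mid p\leq p'\}$. For $R:P\to P$, put $R^*=\bigcup_{n\geq0}R^n$ and
\[R^\circ=\{(p,u\,w^\circ)\mid w\neq\varepsilon,\text{ and }(p,u,q),(q,w,q)\in R^*\text{ for some }q\}.\]
So $R^\circ$ records the \textbf{lassos} of $R$, each consisting of a stem $u$ and a loop $w$. Lassos are familiar from the theory of $\omega$-languages \cite{CNP}, and the formula for $\Fix$ below is that of the matricial theories of \cite{BE93}. The point here is that a mark retains the length of the loop.

\begin{definition}
The category $\mathbb A$ has posets as objects. A map $P\to Q$ is a pair $(R,v)$ of a matrix $P\to Q$ and a vector on $Q$. We write it as the formal expression $x\mapsto Rx\cup v$, and compose by substitution: $(R',v')\circ(R,v)=(R'R,R'v\cup v')$. Products are disjoint unions of posets, so a map from the product of $A$ and $X$ to $X$ has the form $(a,x)\mapsto Rx\cup b$, where $b=Ba\cup v$. We put
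\begin{equation}\label{eq:fixA}
\mu x.(Rx\cup b)=R^*b\cup R^\circ.
\end{equation}
\end{definition}

\begin{lemma}
$\mathbb A$ is a traced Cartesian category, and composition, pairing, and $\Fix$ are monotone for inclusion.
\end{lemma}
\begin{proof}
Monotonicity and \textbf{[Naturality]} are immediate. Substituting (\ref{eq:fixA}) into \textbf{[Dinaturality]} and \textbf{[Diagonal]}, we see that they follow from:
\begin{align*}
(RS)^*&=1\cup R(SR)^*S, & (RS)^*R&=R(SR)^*, & (R\cup S)^*&=(R^*S)^*R^*,
\end{align*}
\vspace{-2em}
\begin{align*}
(RS)^\circ&=R(SR)^\circ, & (R\cup S)^\circ&=(R^*S)^*R^\circ\cup(R^*S)^\circ.
\end{align*}
The first three are the usual decompositions of finite paths. For the other two, note that by (\ref{eq:rotate}) the mark of a lasso is unchanged if we extend its stem along its loop and rotate the loop accordingly.

Extending the stem of a lasso of $RS$ by one $R$-edge shows that $(RS)^\circ\subseteq R(SR)^\circ$. By symmetry, $R(SR)^\circ\subseteq RS(RS)^\circ\subseteq(RS)^\circ$. In the last equation, the right-hand side is clearly contained in the left. Conversely, take a lasso of $R\cup S$. If its loop consists of $R$-edges, then it contributes to $(R^*S)^*R^\circ$. Otherwise, extend its stem along the loop until it ends in an $S$-edge. The new stem and the new loop both end in an $S$-edge, so they form a lasso of $R^*S$.
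\end{proof}

Let $\mathbb D=\Lat\ltimes\mathbb A$, where $|D|$ is the underlying poset of $D$. The exponentials of $\mathbb D$ follow the pattern of Dialectica categories \cite{dP} and containers \cite{ALS}.

\begin{proposition}\label{prop:D}
$\mathbb D$ is a traced Cartesian closed category, and $P\mapsto(1,P)$ is a full and faithful traced Cartesian functor $\mathbb A\to\mathbb D$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:family} and the definitions, only closedness needs proof. Let $M(P,Q)$ be the complete lattice of matrices $P\to Q$. We claim that
\[\big[(D,P),(E,Q)\big]=\big(\Lat(D,E\times M(P,Q)),\ D\times Q\big),\]
where the first component is ordered pointwise and the second is the product of posets. A map $(C,O)\times(D,P)\to(E,Q)$ consists of monotone assignments
\[(c,d)\mapsto f(c,d)\in E,\qquad(c,d)\mapsto R_{c,d}\in M(P,Q),\qquad(c,d)\mapsto(B_{c,d},v_{c,d})\in\mathbb A(O,Q).\]
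The first two amount to a monotone map $C\to\Lat(D,E\times M(P,Q))$. For the third, put
\[B_c=\{((d,q),u,o)\mid(q,u,o)\in B_{c,d}\},\qquad v_c=\{((d,q),m)\mid(q,m)\in v_{c,d}\}.\]
Monotonicity in $d$ says exactly that these sets are upward closed in $D$. So the third assignment amounts to a monotone map $C\to\mathbb A(O,D\times Q)$. This gives the required bijection. Precomposing with a map $(g,\psi):(C',O')\to(C,O)$ has the same effect on both sides: it replaces $c$ by $g(c')$ and precomposes $(B,v)$ with $\psi_{c'}$. So the bijection is natural.
\end{proof}

\begin{example}\label{ex:power}
Take the one-point poset, a letter $a$, and the map $f(x)=Rx$ where $R$ has a single edge labelled $a$. Then $\mu x.f(x)$ consists of the marks $(aaa\cdots,n)$ with $n\geq1$, while $\mu x.f(f(x))$ consists of those with $n$ even. So if $\Lambda$ is nonempty, the traced Cartesian closed category $\mathbb D$ is not an iteration category.
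\end{example}

\section{Free Traced Cartesian Categories}

In this section we show that $\mathbb D$ validates only those first-order equations that follow from the Conway axioms. We need to know which coverings preserve solutions in every traced Cartesian category. The answer, Proposition \ref{prop:aperiodic}, is due to Bern\'atsky and \'Esik \cite{BerE}. We include a proof in our many-sorted setting, using the Krohn-Rhodes theorem in the spirit of \cite{Esik99}.

An \textbf{edge} of a system is a pair $(i,k)$ with $1\leq k\leq n_i$. Suppose that each edge of a finite system $S$ is given a function $\delta_{i,k}:\{0,1\}\to\{0,1\}$ which is the identity or a constant. The \textbf{reset extension} $S^\delta$ has states $(i,b)\in I\times\{0,1\}$, where $(i,b)$ has the label of $i$ and $(i,b)\cdot k=(i\cdot k,\delta_{i,k}(b))$.

\begin{lemma}\label{lem:reset}
In any traced Cartesian category, $S^\delta_{(i,b)}=S_i$.
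\end{lemma}
\begin{proof}
We suppress the parameter and put $X=\prod_iX_i$. Define $G:X^3\to X$ by $G(y,x^0,x^1)_i=f_i(z_1,\dots,z_{n_i})$, where $z_k=y_{i\cdot k}$ if $\delta_{i,k}$ is the identity, and $z_k=x^b_{i\cdot k}$ if it is constant at $b$. Let $g(x^0,x^1)=\mu y.G(y,x^0,x^1)$. The solution of $S^\delta$ is:
\begin{align*}
&\mu(x^0,x^1).\big(G(x^0,x^0,x^1),G(x^1,x^0,x^1)\big)\\
&=\mu(x^0,x^1).\mu(y^0,y^1).\big(G(y^0,x^0,x^1),G(y^1,x^0,x^1)\big)\tag{\textbf{[Diagonal]}}\\
&=\mu(x^0,x^1).\big(g(x^0,x^1),g(x^0,x^1)\big)\tag{Beki\'c identity (\ref{eq:bekic})}\\
&=\big(\mu x.g(x,x),\ \mu x.g(x,x)\big)\tag{\textbf{[Dinaturality]}}\\
&=\big(\mu x.G(x,x,x),\ \mu x.G(x,x,x)\big).\tag{\textbf{[Diagonal]}}
\end{align*}
Both components are the solution of $S$.
\end{proof}

A covering $h$ of finite systems is \textbf{aperiodic} if, whenever $h(i\cdot w)=h(i)$ for a state $i$ and a word $w$ of successor indices, there is a $k$ with $i\cdot w^k=i\cdot w^{k+1}$.

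We use the following case of the Krohn-Rhodes theorem \cite{KR,Mey}. Let $Q$ be a finite deterministic automaton such that, for every state $q$ and word $w$, there is a $k$ with $q\cdot w^k=q\cdot w^{k+1}$. Then there are an automaton $C$ on the same alphabet with state set $\{0,1\}^n$, a subautomaton $C_0\subseteq C$, and a surjective homomorphism $p:C_0\to Q$, where $C$ is a cascade of resets. This means that the $l$th coordinate of $c\cdot e$ is $\delta(c_l)$, where $\delta$ is the identity or a constant and depends only on $l$, the letter $e$, and $c_1,\dots,c_{l-1}$.

\begin{proposition}\label{prop:aperiodic} \textup{\cite{BerE}}
In any traced Cartesian category, if $h:S\to S'$ is an aperiodic covering, then $S_i=S'_{h(i)}$ for all $i$.
\end{proposition}
\begin{proof}
Let $Q$ consist of the states of $S$ and a sink. Its letters are the edges of $S'$. The letter $(j,k)$ sends $i$ to $i\cdot k$ if $h(i)=j$, and sends everything else to the sink. Let $w$ be a nonempty word. If $q\cdot w^2$ is not the sink, then $q$ and $q\cdot w$ lie over the same state of $S'$, so the sequence $q\cdot w^k$ stabilizes by aperiodicity. Otherwise it stabilizes at the sink. We therefore obtain $C$, $C_0$, and $p$ as above.

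Let $S\times C$ be the system in which $(i,c)$ has the label of $i$ and successors $(i\cdot k,c\cdot(h(i),k))$. Define $S'\times C$ in the same way, with the identity in place of $h$. These arise from $S$ and $S'$ by $n$ successive reset extensions. By Lemma \ref{lem:reset}, their solutions at $(i,c)$ and $(j,c)$ are $S_i$ and $S'_j$.

Let $Z$ be the system whose states are the $c\in C_0$ for which $p(c)$ is not the sink, where $c$ has the label of $p(c)$ and successors $c\cdot(h(p(c)),k)$. The functions $c\mapsto(p(c),c)$ and $c\mapsto(h(p(c)),c)$ are injective coverings from $Z$ to $S\times C$ and to $S'\times C$. By Lemma \ref{lem:elim}, $S_{p(c)}=Z_c=S'_{h(p(c))}$. Since $p$ is surjective, we are done.
\end{proof}

For a many-sorted signature $\Sigma$, let $\mathbb F(\Sigma)$ be the free traced Cartesian category on $\Sigma$. Its objects are finite lists of sorts. Its maps are generated from the symbols and projections by composition, tupling, and $\Fix$, modulo the axioms. Let $\Lambda$ be the set of pairs $(F,k)$, where $F$ is a symbol of arity $n$ and $0\leq k\leq n$. In $\mathbb A$, interpret every sort as the one-point poset $\{*\}$, and interpret $F$ as the map $\{1,\dots,n\}\to\{*\}$ whose matrix has an edge from $*$ to $k$ labelled $(F,k)$ for each $k\geq1$, and whose vector has the single mark $((F,0),0)$. Together with Proposition \ref{prop:D}, this defines a traced Cartesian functor $L:\mathbb F(\Sigma)\to\mathbb D$.

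\begin{theorem}\label{thm:free}
For every signature $\Sigma$, the functor $L:\mathbb F(\Sigma)\to\mathbb D$ is faithful.
\end{theorem}
\begin{proof}
We first put maps in normal form. Every map of $\mathbb F(\Sigma)$ is a tuple of components of the solution of a finite graph, over $\Sigma$ and variables for the projections of its domain. This is clear for symbols and projections, and tupling is given by disjoint union. For composition and $\Fix$, add one link for each variable being substituted or bound, pointing to the state that supplies its value, and turn the occurrences of that variable into links to the new link. Lemma \ref{lem:elim} shows that the resulting graphs have the required solutions.

Links can then be removed as in the proof of Lemma \ref{lem:unfold}. That step used a non-injective covering only to show that an endless chain of links has solution $\bot$. In a finite graph, such a chain runs into a cycle $x_1=x_2,\dots,x_n=x_1$, and eliminating $x_2,\dots,x_n$ shows directly that its solution is $\bot$.

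It therefore suffices to consider two parallel maps $G^1_{r_1}$ and $G^2_{r_2}$, where $G^1$ and $G^2$ are finite graphs without links. Spell a path in such a graph as a word over $\Lambda$, writing $(F,k)$ for the step from a state labelled $F$ to its $k$th successor. By (\ref{eq:fixA}), $L(G_r)$ consists of:
\begin{enumerate}[(i)]
\item an edge $(*,u,j)$ whenever $r\cdot u$ is labelled by the $j$th variable;
\item a mark $(u(F,0),0)$ whenever $r\cdot u$ is labelled by the symbol $F$;
\item a mark $u\,w^\circ$ whenever $r\cdot uw=r\cdot u$ and $w$ is nonempty.
\end{enumerate}
Suppose that $L(G^1_{r_1})=L(G^2_{r_2})$. By (i), (ii), and induction on $u$, the states $r_1\cdot u$ and $r_2\cdot u$ are defined for the same words $u$ and have the same sort and label. So the pairs $(r_1\cdot u,r_2\cdot u)$ form a finite graph $G$, and the two projections are coverings.

We claim that they are aperiodic. Suppose that $r_1\cdot uw=r_1\cdot u$ with $w$ nonempty. By (iii), there are $u'$ and $w'$ with $r_2\cdot u'w'=r_2\cdot u'$ and $u'\,w'^\circ=u\,w^\circ$. Thus $u'w'w'\cdots=uww\cdots$ and $\ell(w')=\ell(w)$. The sequence of states of $G^2$ visited along $uww\cdots$ is therefore eventually periodic with period $\ell(w)$. Hence $r_2\cdot uw^k=r_2\cdot uw^{k+1}$ for large $k$. This proves that the first projection is aperiodic, and the second follows by symmetry. By Proposition \ref{prop:aperiodic}, we conclude that $G^1_{r_1}=G_{(r_1,r_2)}=G^2_{r_2}$.
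\end{proof}

\begin{corollary}\label{cor:conservative}
An equation between first-order $\mu$-terms holds in all traced Cartesian closed categories if and only if it holds in all traced Cartesian categories.
\end{corollary}

\section{Separating Examples}\label{sec:separating}

In this last section we show that Theorem \ref{thm:main} fails for iteration categories with only finite products, and that Corollary \ref{cor:conservative} fails for implications between equations. The obstruction is the following fixed point theorem, whose statement does not mention exponentials.

\begin{lemma}\label{lem:common}
In a traced Cartesian closed category, let $s:A\to A$, $f:X\to X$, and $\alpha,\alpha':A\times X\to X$ satisfy
\begin{equation}\label{eq:hyp}
\alpha(a,\alpha'(a,x))=x=\alpha'(a,\alpha(a,x)),\qquad f(\alpha(s(a),x))=\alpha(a,f(x)).
\end{equation}
Then there is a map $c:A\to X$ with $f(c(a))=c(a)=\alpha(a,c(a))$.
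\end{lemma}
\begin{proof}
Define three endomorphisms of $[A,X]$ by
\[P(g)=f\circ g,\qquad Q(g)=g\circ s,\qquad K(g)=\lambda a.\alpha(a,g(a)).\]
Clearly $PQ=QP$. By (\ref{eq:hyp}), $K$ is invertible and commutes with $PQ$, since
\[PQK(g)(a)=f\big(\alpha(s(a),g(s(a)))\big)=\alpha\big(a,f(g(s(a)))\big)=KPQ(g)(a).\]
Put $c=\mu g.PQ(g)$. Then \textbf{[Dinaturality]} gives
\[P(c)=P(\mu g.QP(g))=\mu g.PQ(g)=c,\qquad K(c)=\mu g.KPQK^{-1}(g)=c,\]
which are the two required equations.
\end{proof}

On the real line, (\ref{eq:hyp}) holds for $f(x)=2x$, $\alpha(a,x)=x+a$, and $s(a)=a/2$, and there is no common fixed point. To obtain a Conway operator we must add a fixed point for translations. The next example does so without making that point fixed by $f$.

\begin{example}\label{ex:U}
Let $V=\{\bot_0,\bot_1,\dots\}\sqcup\mathbb R$. Order it so that $\bot_0<\bot_1<\cdots$, every $\bot_j$ is below every real number, and distinct real numbers are incomparable. For $k\in\mathbb N$ and $b\in\mathbb R$, define a monotone injection $m_{k,b}:V\to V$ by
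\[m_{k,b}(\bot_j)=\bot_{j+k},\qquad m_{k,b}(x)=2^kx+b\quad(x\in\mathbb R).\]
These functions are distinct and form a monoid under composition. Let $\mathbb U$ be the Cartesian category whose objects are the finite powers $V^n$, and whose maps are the functions each of whose coordinates is constant or has the form $\vec x\mapsto m_{k,b}(x_i)$.

Consider an equation $x=g(a,x)$ in $\mathbb U$. Each coordinate of $x$ depends on at most one coordinate of $x$. Following these dependencies, we reach a constant, a parameter, or a cycle. Let $m_{k,b}$ be the composite around a cycle, based at the coordinate $i$. If $g(a,x)\leq x$, then $m_{k,b}(x_i)\leq x_i$. When $k>0$, this forces $x_i=b/(1-2^k)$, and these values solve the equations of the cycle. When $k=0$, the equations of the cycle are solved by setting all its coordinates to $\bot_0$. The remaining coordinates are then determined by substitution.

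So there is exactly one fixed point that equals $\bot_0$ on all cycles with $k=0$. It lies below every $x$ with $g(a,x)\leq x$, and as a function of $a$ it is a map of $\mathbb U$. We take it as $\Fix(g)$. Least pre-fixed points of monotone maps satisfy the Conway axioms whenever they exist \cite{Esik97}, so $\mathbb U$ is a traced Cartesian category. A covering sends each cycle of coordinates with $k=0$ onto a cycle with $k=0$. Reindexing a solution along it therefore gives a fixed point that equals $\bot_0$ on all such cycles. By uniqueness, $\mathbb U$ is an iteration category.
\end{example}

It remains to add a parameter for the translations, and a test which records that there is no common fixed point.

\begin{theorem}\label{thm:counter}
There is an iteration category $\mathbb K$ such that no functor from $\mathbb K$ to a traced Cartesian closed category is faithful and preserves finite products.
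\end{theorem}
\begin{proof}
Form $\Lat\ltimes\mathbb U$, taking $|D|$ this time to be the underlying set of $D$ with the \emph{discrete} order. Then form
\[\mathbb K=(\Lat\ltimes\mathbb U)\ltimes\Lat,\]
where $|(D,V^n)|$ is the set $D\times V^n$, again ordered discretely, and $(f,\varphi)$ acts on it by $(d,x)\mapsto(f(d),\varphi_d(x))$. The families in both steps are thus arbitrary functions. By Lemma \ref{lem:family} and Examples \ref{ex:iteration} and \ref{ex:U}, $\mathbb K$ is an iteration category.

Consider the objects $A=([0,1],1,1)$, $X=(1,V,1)$, and $B=(1,1,\{\mathsf{yes}<\mathsf{no}\})$, where $[0,1]$ is the real unit interval. The following are maps of $\mathbb K$:
\[s(a)=a/2,\qquad f(x)=m_{1,0}(x),\qquad\alpha(a,x)=m_{0,a}(x),\qquad\alpha'(a,x)=m_{0,-a}(x).\]
They satisfy (\ref{eq:hyp}), since $m_{1,0}\circ m_{0,a/2}=m_{1,a}=m_{0,a}\circ m_{1,0}$. There is also a map $e:X\times X\times X\to B$ with $e(x,y,z)=\mathsf{yes}$ if $x=y=z$, and $e(x,y,z)=\mathsf{no}$ otherwise. Let $a_1$ be the point of $A$ given by the number $1$. Since $f$ moves every $\bot_j$ and $\alpha(a_1,-)$ moves every real number, the following equations between maps $X\to B$ hold in $\mathbb K$:
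\begin{equation}\label{eq:test}
e(x,x,x)=\mathsf{yes},\qquad e\big(x,f(x),\alpha(a_1,x)\big)=\mathsf{no}.
\end{equation}

Let $H$ be a functor from $\mathbb K$ to a traced Cartesian closed category that preserves finite products. We use the same names for the images of these maps under $H$, which still satisfy (\ref{eq:hyp}) and (\ref{eq:test}). Take $c$ from Lemma \ref{lem:common} and put $x_0=c(a_1)$. Then
\[\mathsf{yes}=e(x_0,x_0,x_0)=e\big(x_0,f(x_0),\alpha(a_1,x_0)\big)=\mathsf{no}.\]
These two points of $B$ are distinct in $\mathbb K$, so $H$ is not faithful.
\end{proof}

Size plays no role here, since the proof applies to the full subcategory on finite products of $A$, $X$, and $B$. It shows that the first-order implication ``(\ref{eq:hyp}) and (\ref{eq:test}) imply $\mathsf{yes}=\mathsf{no}$'' holds in all traced Cartesian closed categories but not in all iteration categories. Combining this with Theorem \ref{thm:free}, we obtain:

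\begin{corollary}
The traced Cartesian categories that have a faithful traced Cartesian functor into a traced Cartesian closed category cannot be characterized by equations between first-order $\mu$-terms.
\end{corollary}
\begin{proof}
Such equations would hold in every $\mathbb F(\Sigma)$ by Theorem \ref{thm:free}. They would then hold in $\mathbb K$, contradicting Theorem \ref{thm:counter}.
\end{proof}

One case remains open. The category $\mathbb A$ has all small products and is not an iteration category, and yet it embeds fully in $\mathbb D$. We do not know whether every traced Cartesian category with countable products embeds faithfully in a traced Cartesian closed category.

\end{document}
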